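\documentclass[a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\setlist[enumerate,1]{label=(\arabic*)}

\theoremstyle{plain}
\newtheorem*{Theorem*}{Theorem}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}

\newcommand\kk{\Bbbk}
\newcommand\A{\mathcal A}
\newcommand\B{\mathcal B}
\newcommand\D{\mathcal D}
\newcommand\V{\mathcal V}
\newcommand\sym{\mathcal S}
\newcommand\hcat{\mathbf H_{\V}}
\newcommand\PP{\mathsf P}
\newcommand\QQ{\mathsf Q}
\newcommand\HH{\mathrm{HH}_\bullet}
\newcommand\HC{\mathrm{HC}_\bullet}
\newcommand\HHalg{\mathrm{HH}_{alg}}
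\newcommand\opp{\mathrm{opp}}
\newcommand\id{\mathrm{id}}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Ind{Ind}
\DeclareMathOperator\Res{Res}
\DeclareMathOperator\hperf{Hperf}

\title[Heisenberg actions on Hochschild homology]
{Heisenberg actions on Hochschild homology\\ via primitive classes and mates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gyenge and Logvinenko defined three actions of a Heisenberg algebra on the
Hochschild homology of the symmetric powers of a smooth and proper DG
category, and proved that they agree. We give a short proof of this theorem.
We also prove the two results on which the definitions rest: the orbifold
decomposition and the existence of the decategorification map. The
categorical commutation relation is written as a mate under adjunction, which
makes it natural by construction. The three actions are then compared through
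their commutators with the creation operators. No computations with planar
diagrams and no explicit chain homotopies are needed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Heisenberg algebra is the algebra of creation and annihilation operators.
On the polynomial ring in $z_1,z_2,\dots$ these are $a(i)=z_i$ and
$a(-i)=i\,\partial/\partial z_i$, and they satisfy
$[a(-i),a(j)]=i\delta_{ij}$. More generally, a graded vector space $E$ with a
bilinear form $\chi$ has a Heisenberg algebra $H_{E,\chi}$, which acts on the
Fock space $S^*(E\otimes t\kk[t])$. This module has a well-known geometric
model:

\begin{Theorem*}[Grojnowski \cite{Gr}, Nakajima \cite{Na}]
Let $X$ be a smooth complex projective surface. Correspondences between its
Hilbert schemes of points make $\bigoplus_n H^\bullet(X^{[n]},\mathbb Q)$ the
Fock space of the Heisenberg algebra of $H^\bullet(X,\mathbb Q)$ with its
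intersection form.
\end{Theorem*}

Segal \cite{Se} and Wang \cite{Wa} proved an analogue in every dimension for
the $S_n$-equivariant $K$-theory of $X^n$. In noncommutative geometry one
replaces $X$ by a smooth and proper DG category $\V$, the stack $[X^n/S_n]$
by the symmetric power $\sym^n\V=\V^{\otimes n}\rtimes S_n$, and cohomology
by Hochschild homology. The space to be acted on is then
\[
F:=\bigoplus_{n\ge0}\HH(\sym^n\V).
\]

Two structures on $F$ are relevant. The first is the \emph{orbifold
decomposition}
\[
\eta\colon S^*\bigl(\HH(\V)\otimes t\kk[t]\bigr)\xrightarrow{\ \sim\ }F,
\]
conjectured in \cite{BFK} and proved by Anno, Baranovsky and Logvinenko
\cite{ABL} and by Nordstr\"om \cite{No2}. Write $\psi_i$ for the inclusion of
the summand $\HH(\V)\,t^i$ and $\kappa_i$ for the projection onto it. The
second is the action of the Heisenberg $2$-category $\hcat$ on the categories
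$\sym^n\V$, constructed by Gyenge, Koppensteiner and Logvinenko \cite{GKL}
after Khovanov \cite{Kh}. It makes $F$ a module over the Hochschild homology
algebra $\HHalg(\hcat)$.

The purpose of this paper is a simpler proof of the main theorem of Gyenge
and Logvinenko \cite[Theorem~1.1]{GL}:

\begin{Theorem}[see Theorem \ref{thm-main}]\label{thm-intro-main}
Let $\kk$ be an algebraically closed field of characteristic $0$, let $\V$ be
a smooth and proper DG category over $\kk$, and let $\chi=\langle-,-\rangle$
be its Euler pairing. For $\alpha\in\HH(\V)$ and $i>0$, the following
constructions give the same operators $A_\alpha(\pm i)$ on $F$.
\begin{enumerate}
\item \underline{Orbifold decomposition}: under $\eta$, the operator
$A_\alpha(i)$ is multiplication by $\alpha t^i$, and $A_\alpha(-i)$ is the
graded derivation sending $\beta t^j$ to
$i\delta_{ij}\langle\alpha,\beta\rangle$.
\item \underline{Decategorification}: $A_\alpha(\pm i)$ is the action of
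$\pi(a_\alpha(\pm i))\in\HHalg(\hcat)$, where $\pi$ is the map of Theorem
\ref{thm-intro-pi}.
\item \underline{Induction and restriction}:
\[
A_\alpha(i)=\Ind_{S_i\times S_n}^{S_{n+i}}\bigl(\psi_i(\alpha)\otimes-\bigr),
\qquad
A_\alpha(-i)=\bigl(i\langle\alpha,\kappa_i(-)\rangle\otimes\id\bigr)
\circ\Res^{S_{n+i}}_{S_i\times S_n}.
\]
\end{enumerate}
These operators satisfy the Heisenberg relations \eqref{eq-relations} and
make $F$ the Fock space of $H_{\HH(\V),\chi}$.
\end{Theorem}

We have corrected one normalisation. The formulas printed in \cite{GL} omit
the factor $i$ from $A_\alpha(-i)$ in (1) and (3). The relations asserted
there require it: for $\V=\kk$ and $\alpha=1$, the printed formulas give
$A_\alpha(-2)A_\alpha(2)1=1$, while the relations give $2$.

Construction (2) presupposes the following result \cite[Theorem~1.3]{GL}. It
is the hardest part of \cite{GL}, and we prove it too.

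\begin{Theorem}[see Theorem \ref{thm-pi} and Corollary \ref{cor-injective}]
\label{thm-intro-pi}
The assignment \eqref{eq-pi} defines an injective algebra homomorphism
$\pi\colon H_{\HH(\V),\chi}\to\HHalg(\hcat)$.
\end{Theorem}

The proof rests on two properties of the classes $\psi_n(\alpha)$: they are
primitive for restriction, and $\psi_n$ multiplies the Euler pairing by $n$.
It is shorter than that of \cite{GL} for three reasons.

First, one has to move a word in the generators $\QQ$ of $\hcat$ past a word
in the generators $\PP$, naturally in both words. In \cite[\S6.5]{GL} the
required map is drawn as a sum of planar diagrams and matched with an
iterative construction, and its naturality is checked case by case on
generating morphisms. We define it as the mate of a morphism between words in
the $\PP$'s alone. Naturality is then formal, and invertibility follows from
the rules for pasting mates.

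Second, we never compute how the $\QQ$'s act on $F$. An operator on $F$ is
determined by its value on $1$ and its commutators with the creation
operators, and this identifies all three versions of $A_\alpha(-i)$. Nor do
we have to quote the description of the Hopf algebra $F$ from \cite{ABL}.

Third, the computations with Hochschild chains disappear. Twisting by a root
of unity replaces the explicit homotopy and the coset calculations of
\cite[\S\S5.7, 5.10]{GL}. Uniqueness of resolutions replaces the explicit
inverse equivalences of \cite{ABL} and \cite[\S5.14]{GL}.

Several ideas are borrowed. From \cite{GL} we keep the definitions, the plan
of deducing the Heisenberg relation from a natural homotopy equivalence, and
the count of fixed points which yields the factor $n$. Deriving Heisenberg
operators from primitive elements is classical \cite{Ze,Se,Wa}; see \cite{SY}
for its categorification by Mackey isomorphisms. For the calculus of mates
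see \cite{KS}. Gal and Gal \cite{GG} used it to obtain Heisenberg relations
between functors on semisimple categories, and Brundan \cite{Br} defines the
Heisenberg category by inverting a map built from mates. Our proof of the
orbifold decomposition has the same steps as \cite{EO,No2}. Zeroth Hochschild
homology of Heisenberg categories was studied diagrammatically in
\cite{CLLS,RS}.

No result of \cite{GL}, \cite{ABL} or \cite{No2} is assumed. We use the
standard properties of Hochschild homology listed in \S\ref{sec-hh}, and the
features of the construction of $\hcat$ listed in \S\ref{sec-hcat}.

\section{Heisenberg algebra of a graded vector space}\label{sec-heis}

The field $\kk$ is always algebraically closed of characteristic $0$. We use
the Koszul sign rule, and write $[x,y]=xy-(-1)^{|x||y|}yx$ for homogeneous
$x,y$.

\begin{Definition}
Let $E$ be a graded vector space with a bilinear form
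$\chi=\langle-,-\rangle$ of degree $0$. The \emph{Heisenberg algebra}
$H_{E,\chi}$ has generators $a_\alpha(\pm i)$ for $\alpha\in E$ and $i>0$,
linear in $\alpha$ and of degree $|\alpha|$. Its relations are, for $i,j>0$,
\begin{equation}\label{eq-relations}
[a_\alpha(i),a_\beta(j)]=[a_\alpha(-i),a_\beta(-j)]=0,\qquad
[a_\alpha(-i),a_\beta(j)]=i\delta_{ij}\langle\alpha,\beta\rangle.
\end{equation}
The \emph{Fock space} is its quotient by the left ideal generated by the
$a_\alpha(-i)$.
\end{Definition}

Let $S^*(E\otimes t\kk[t])$ be the graded symmetric algebra, with $|t|=0$.
Let $\partial_{\alpha,i}$ be its graded derivation with
$\partial_{\alpha,i}(\beta t^j)=\delta_{ij}\langle\alpha,\beta\rangle$. The
operators $a_\alpha(i)=\alpha t^i$ and $a_\alpha(-i)=i\partial_{\alpha,i}$
satisfy \eqref{eq-relations}, and the resulting module is the Fock space.
Indeed, acting on $1$ maps the Fock space to $S^*(E\otimes t\kk[t])$. The
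substitution $\alpha t^i\mapsto a_\alpha(i)$ gives a section of this map. The
section is surjective, because the relations let us move every $a_\alpha(-i)$
to the right.

\begin{Lemma}\label{lem-unique}
Let $D$ be an operator of degree $|\alpha|$ on $S^*(E\otimes t\kk[t])$. If
$D(1)=0$ and $[D,\beta t^j]=i\delta_{ij}\langle\alpha,\beta\rangle$ for all
$\beta$ and $j$, then $D=i\partial_{\alpha,i}$.
\end{Lemma}

\begin{proof}
The kernel of $D-i\partial_{\alpha,i}$ contains $1$ and is stable under
multiplication by each $\beta t^j$.
\end{proof}

\section{Preliminaries on Hochschild homology and symmetric powers}

\subsection{Hochschild homology}\label{sec-hh}

For a small DG category $\A$, write $\A(a,b)$ for its morphism complexes and
$\hperf\A$ for its \emph{perfect hull}, the DG category of h-projective
perfect modules. The bar resolution $R(\A)$ is a simplicial bimodule spanned
by composable strings $x[x_1|\cdots|x_p]y$. Its total complex is an
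h-projective resolution of the diagonal bimodule. The functor
$-\otimes_{\A\text{-}\A}\A$ turns it into the Hochschild complex $\HC(\A)$,
which is spanned by cyclically composable strings $x_0[x_1|\cdots|x_p]$ and
has homology $\HH(\A)$. We use the following standard facts
\cite{Ke,Lo,Sh,Ta}.

\begin{itemize}
\item \emph{Functoriality and additivity.} We have $\HH(\B)=\HH(\hperf\B)$,
so a DG functor $M\colon\A\to\hperf\B$ induces $M_*\colon\HH(\A)\to\HH(\B)$.
These maps are compatible with composition, and $(M\oplus N)_*=M_*+N_*$. If a
closed natural transformation $M\to N$ of degree $0$ is a homotopy
equivalence on each object, then $M_*=N_*$.
\item \emph{K\"unneth formula.} The simplicial object $\HC(\A\otimes\B)$ is
the levelwise tensor product of $\HC(\A)$ and $\HC(\B)$. The
Eilenberg--Zilber theorem therefore gives a natural, associative and
symmetric identification $\HH(\A)\otimes\HH(\B)=\HH(\A\otimes\B)$. The same
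holds with coefficients in bimodules.
\item \emph{Euler pairing.} There is a canonical isomorphism
$\alpha\mapsto\alpha^\circ$ from $\HH(\A)$ to $\HH(\A^\opp)$. For proper
$\A$, the functor $\Hom\colon\A^\opp\otimes\A\to\hperf\kk$ gives a pairing
\[
(y,x):=\Hom_*(y\otimes x)\in\HH(\kk)=\kk,
\qquad y\in\HH(\A^\opp),\ x\in\HH(\A).
\]
The Euler pairing is $\langle\alpha,\beta\rangle:=(\alpha^\circ,\beta)$. If
$\A$ is also smooth, then $\HH(\A)$ is finite dimensional and this pairing is
non-degenerate \cite{Sh}. We need this last fact only for the injectivity of
$\pi$.
\end{itemize}

\subsection{Group actions}

Let a finite group $G$ act on a DG category $\B$ by automorphisms. The
category $\B\rtimes G$ has the objects of $\B$, the morphism complexes
$\bigoplus_{g}\B(ga,b)$, and the composition $(u,g)(v,h)=(u\circ g(v),gh)$.
We say that $(u,g)$ has \emph{type} $g$, and write $g$ also for the
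isomorphism $(\id,g)\colon a\to ga$. Conjugation by $g$ is an automorphism of
$\B\rtimes G$ isomorphic to the identity functor, so it acts trivially on
$\HH(\B\rtimes G)$.

Let $\HC(\B;g)\subset\HC(\B\rtimes G)$ be spanned by the strings
$x_0[x_1|\cdots|x_p]$ with $x_0$ of type $g$ and the other $x_l$ in $\B$. Its
homology $\HH(\B;g)$ is the Hochschild homology of $\B$ with coefficients in
the morphisms of type $g$. We use the same letter for a class in $\HH(\B;g)$
and for its images in $\HH(\B\rtimes\langle g\rangle)$ and
$\HH(\B\rtimes G)$. The first lemma is well known \cite{GJ,No1}.

\begin{Lemma}\label{lem-crossed}
The inclusions induce an isomorphism
$\bigl(\bigoplus_g\HH(\B;g)\bigr)_G\cong\HH(\B\rtimes G)$.
\end{Lemma}

\begin{proof}
Put $\D=\B\rtimes G$. Since $\D$ is free over $\B$ on both sides, the
subcomplex $\D\otimes_\B R(\B)\otimes_\B\D$ of $R(\D)$ is an h-projective
resolution of $\D\otimes_\B\D$. Let $h\in G$ act on it by
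$x\otimes r\otimes y\mapsto xh^{-1}\otimes h(r)\otimes hy$. The invariants
are a direct summand, so they are an h-projective resolution of
$(\D\otimes_\B\D)^G$. Multiplication identifies this bimodule with $\D$,
because $G$ permutes the summands of $\D\otimes_\B\D=\bigoplus_g\D\otimes g$
simply transitively. Hence the inclusion of the invariants into $R(\D)$ is a
homotopy equivalence. So is the induced inclusion of
$(\bigoplus_g\HC(\B;g))^G$ into $\HC(\D)$. Finally, invariants map
isomorphically to coinvariants.
\end{proof}

The second lemma is the analogue of the formula for an induced character.

\begin{Lemma}[Fixed point formula]\label{lem-fixed}
Let $X$ be a finite $G$-set and $M\colon\B\rtimes G\to\hperf\A$ a DG functor.
Suppose that $M(b)=\bigoplus_{x\in X}M_x(b)$ for all $b$, and that morphisms
of type $h$ map $M_x$ to $M_{hx}$. Then for $\theta\in\HH(\B;g)$ we have
\[
M_*(\theta)=\sum_{x\in X,\ gx=x}(M_x)_*(\theta),
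\]
where each $M_x$ in the sum is viewed as a functor on
$\B\rtimes\langle g\rangle$.
\end{Lemma}

\begin{proof}
On $\B\rtimes\langle g\rangle$, the functor $M$ is the direct sum of the
functors $M_O=\bigoplus_{x\in O}M_x$ over the $\langle g\rangle$-orbits $O$.
Suppose that $O=\{x,gx,\dots,g^{d-1}x\}$ has $d>1$ elements, and let $\zeta$
be a primitive $d$-th root of unity. Multiplying the morphisms of type $g^j$
by $\zeta^j$ defines an automorphism $Z$ of $\B\rtimes\langle g\rangle$ with
$Z_*\theta=\zeta\theta$. Multiplying $M_{g^jx}$ by $\zeta^j$ defines an
isomorphism $M_O\cong M_O\circ Z$. Thus
$(M_O)_*\theta=\zeta\,(M_O)_*\theta$, and this class is zero.
\end{proof}

\subsection{Symmetric powers}\label{sec-sym}

Let $\V$ be a small DG category. Let $\sym$ be the disjoint union of the
categories $\sym^n\V=\V^{\otimes n}\rtimes S_n$ for $n\ge0$, so that
$F=\HH(\sym)$. Classes in $\HH(\sym^n\V)$ have \emph{weight} $n$. The objects
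of $\sym$ are words $a=a_1\cdots a_n$ in the objects of $\V$. For words of
length $n$ we have
\begin{equation}\label{eq-hom}
\sym(a,b)=\bigoplus_{\sigma\in S_n}\bigotimes_{j=1}^n\V(a_j,b_{\sigma(j)}),
\end{equation}
and for words of different lengths $\sym(a,b)=0$. Inverting permutations
identifies $(\sym^n\V)^\opp$ with $\sym^n(\V^\opp)$, so what we say about
$\sym$ also applies to $\sym^\opp$.

Concatenation of words makes $\sym$ a symmetric monoidal DG category. Hence
$F$ is a graded commutative algebra. Its product is by definition the sum of
the maps $\Ind_{S_i\times S_n}^{S_{n+i}}$.

For a set $I$ of positions in a word $a$, let $a_I$ be the corresponding
subword and $\bar I$ the complement of $I$. Let
$s_I\colon a_Ia_{\bar I}\to a$ be the shuffle isomorphism. Define a DG
functor
\[
\Delta\colon\sym\to\hperf(\sym\otimes\sym),\qquad
\Delta(a)=\bigoplus_I a_I\otimes a_{\bar I},
\]
where a morphism $u$ of type $\sigma$ maps the summand $I$ to the summand
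$\sigma I$ by $s_{\sigma I}^{-1}us_I$. By \eqref{eq-hom}, the $s_I$ give a
natural isomorphism
\begin{equation}\label{eq-split}
\bigoplus_I\sym(b,a_I)\otimes\sym(b',a_{\bar I})\cong\sym(bb',a).
\end{equation}
So $\Delta$ is the sum of the restriction functors
$\Res^{S_{n+i}}_{S_i\times S_n}$. A set of positions in $ab$ is a pair of
sets of positions, one in $a$ and one in $b$. This gives a natural
isomorphism $\Delta(ab)\cong\Delta(a)\Delta(b)$. Therefore
$\Delta_*\colon F\to F\otimes F$ is an algebra homomorphism. The summand
$I=\varnothing$ shows that $(\varepsilon\otimes\id)\Delta_*=\id$, where
$\varepsilon\colon F\to\kk$ is the projection to weight $0$.

\subsection{Orbifold decomposition}

Let $\tau=\tau_n\in S_n$ be the long cycle $j\mapsto j-1$. Index the tensor
factors of a morphism by the positions of their sources. A basic $p$-chain of
$\HC(\V^{\otimes n};\tau)$ is then a cyclically composable string in $\V$ of
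the form
\begin{equation}\label{eq-string}
x_{01}[x_{11}|\cdots|x_{p1}]\;x_{02}[x_{12}|\cdots|x_{p2}]\;\cdots\;
x_{0n}[x_{1n}|\cdots|x_{pn}],
\end{equation}
and the face maps act on all $n$ brackets at once. As noted in \cite{EO},
this is the edgewise subdivision \cite{BHM} of $\HC(\V)$. Let
$f_j\colon\HC(\V^{\otimes n};\tau)\to\HC(\V)$ be the simplicial map which
keeps the $j$-th bracket and composes all the other morphisms in their cyclic
order.

\begin{Lemma}\label{lem-cycle}
The maps $f_1,\dots,f_n$ induce the same isomorphism on homology, and $\tau$
acts trivially on $\HH(\V^{\otimes n};\tau)$. The inverse isomorphism
$\theta_n\colon\HH(\V)\to\HH(\V^{\otimes n};\tau)$ is natural in $\V$. For a
tensor product of two DG categories it satisfies
$\theta_n(y\otimes x)=\theta_n(y)\otimes\theta_n(x)$.
\end{Lemma}

\begin{proof}
Let $R^{(n)}$ be the levelwise tensor product over $\V$ of $n$ copies of
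$R(\V)$. It is levelwise a free bimodule, and by the Eilenberg--Zilber
theorem it resolves $\V\otimes_\V\cdots\otimes_\V\V=\V$. Applying the
augmentation to all factors but the $j$-th gives a map $R^{(n)}\to R(\V)$ of
h-projective resolutions of $\V$. Any two such maps are homotopic, and each
is a homotopy equivalence. The functor $-\otimes_{\V\text{-}\V}\V$ turns
$R^{(n)}$ into the complex of strings \eqref{eq-string} and these maps into
the $f_j$. This proves the first claim. The second follows from
$f_j\circ\tau=f_{j+1}$, with indices modulo $n$. The remaining claims hold
because $f_1$ is natural and commutes with levelwise tensor products.
\end{proof}

\begin{Definition}
For $n>0$, let $\psi_n(\alpha)$ be the image of $\theta_n(\alpha)$ in
$\HH(\sym^n\V)$. Let $\eta\colon S^*(\HH(\V)\otimes t\kk[t])\to F$ be the
algebra homomorphism with $\eta(\alpha t^n)=\psi_n(\alpha)$.
\end{Definition}

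\begin{Proposition}\label{prop-orbifold}
The map $\eta$ is an isomorphism.
\end{Proposition}

\begin{proof}
Each conjugacy class of $S_n$ contains exactly one block permutation
$\sigma=\tau_{n_1}\times\dots\times\tau_{n_r}$ with $n_1\le\dots\le n_r$. By
Lemma \ref{lem-crossed}, $\HH(\sym^n\V)$ is the direct sum over these
$\sigma$ of the coinvariants of $\HH(\V^{\otimes n};\sigma)$ under the
centraliser of $\sigma$. By the K\"unneth formula,
$\theta_{n_1}\otimes\dots\otimes\theta_{n_r}$ identifies
$\HH(\V)^{\otimes r}$ with $\HH(\V^{\otimes n};\sigma)$. The resulting map to
$F$ sends $\alpha_1\otimes\dots\otimes\alpha_r$ to
$\psi_{n_1}(\alpha_1)\cdots\psi_{n_r}(\alpha_r)$.

The centraliser is generated by the cycles of $\sigma$ and by the exchanges
of blocks of equal size. The former act trivially by Lemma \ref{lem-cycle},
and the latter exchange tensor factors. So the coinvariants are the part of
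the symmetric algebra spanned by the monomials
$(\alpha_1t^{n_1})\cdots(\alpha_rt^{n_r})$.
\end{proof}

This is the decomposition of \cite{ABL} used in \cite[\S5.14]{GL}. That one
is also assembled from the long cycles by the K\"unneth formula, and on a
long cycle it inverts $\frac1n\sum_jf_j$. Let $\kappa_n\colon F\to\HH(\V)$ be
the projection onto the summand $\HH(\V)\,t^n$. Thus
$\kappa_n\psi_m=\delta_{nm}\id$, and $\kappa_n$ kills $1$ and every product
of two classes of positive weight.

\subsection{Two properties of the maps \texorpdfstring{$\psi_n$}{psi}}

\begin{Proposition}\label{prop-psi}
Let $x\in\HH(\V)$, $y\in\HH(\V^\opp)$ and $n>0$.
\begin{enumerate}
\item The class $\psi_n(x)$ is \emph{primitive}:
$\Delta_*\psi_n(x)=\psi_n(x)\otimes1+1\otimes\psi_n(x)$.
\item If $\V$ is proper, then $(\psi_n(y),\psi_n(x))=n\,(y,x)$.
\end{enumerate}
\end{Proposition}

\begin{proof}
(1) Apply Lemma \ref{lem-fixed} to $\Delta$. The only subsets of
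$\{1,\dots,n\}$ fixed by $\tau$ are the whole set and the empty set.

(2) Apply Lemma \ref{lem-fixed} to the group $S_n\times S_n$, the class
$\theta=\theta_n(y)\otimes\theta_n(x)$, and the functor
$\Hom=\bigoplus_\sigma M_\sigma$ of \eqref{eq-hom}. The element $(g,h)$ sends
$\sigma$ to $h\sigma g^{-1}$, so the fixed points of $(\tau,\tau)$ are the
$n$ powers of $\tau$. The action of $(1,\tau^j)$ identifies $M_1$ with
$M_{\tau^j}$ precomposed with conjugation by $(1,\tau^j)$. This conjugation
fixes $\theta$ by Lemma \ref{lem-cycle}. Hence
$(\psi_n(y),\psi_n(x))=n\,(M_1)_*\theta$.

The functor $M_1$ is the composition
\[
(\V^\opp\otimes\V)^{\otimes n}\rtimes\langle\tau\rangle
\xrightarrow{\ \Hom^{\otimes n}\ }
(\hperf\kk)^{\otimes n}\rtimes\langle\tau\rangle
\xrightarrow{\ \otimes\ }\hperf\kk.
\]
By Lemma \ref{lem-cycle} we have $\theta=\theta_n(y\otimes x)$, and the first
functor sends this to $(y,x)\,\theta_n[\id_\kk]$. The class
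$\theta_n[\id_\kk]$ is represented by the automorphism $\tau$ of the word
$\kk\cdots\kk$, which the second functor sends to $\id_\kk$. So
$(M_1)_*\theta=(y,x)$.
\end{proof}

\section{Decategorification of the Heisenberg 2-category}

From now on $\V$ is smooth and proper. As in \cite{GKL}, we replace it by its
perfect hull. This changes neither $\HH(\V)$ nor, by Proposition
\ref{prop-orbifold}, the algebra $F$.

\subsection{The Heisenberg 2-category}\label{sec-hcat}

The objects of $\hcat$ are the integers, and the DG category
$\Hom_{\hcat}(n,m)$ depends only on $m-n$. We suppress the objects and write
$1$-composition as juxtaposition. We need three features of the construction
in \cite{GKL}.

\begin{enumerate}[label=(H\arabic*)]
\item\label{H1}
It starts from a strict DG $2$-category $\hcat'$. For each $v\in\V$ there are
$1$-morphisms $\PP_v\colon n\to n+1$ and $\QQ_v\colon n+1\to n$. A cup
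$\mathbf 1\to\QQ_v\PP_v$ and a cap $\PP_v\QQ_v\to\mathbf 1$, closed of degree
$0$, make $\QQ_v$ right adjoint to $\PP_v$. The upward dots and crossings
define a monoidal DG functor $\PP$ on $\sym$ with
$\PP_a=\PP_{a_1}\cdots\PP_{a_n}$. The downward dots and crossings, and the
sideways crossing $\PP_{v'}\QQ_v\to\QQ_v\PP_{v'}$, correspond to the upward
ones under these adjunctions. See \cite[Lemmas 5.4, 5.5 and \S6.1]{GKL}.
\item\label{H2}
The bicategory $\hcat$ is a Drinfeld quotient of the perfect hull of
$\hcat'$, compatible with $1$-composition. For $v,v'\in\V$, the morphism
\[
\PP_{v'}\QQ_v\oplus\bigl(\V(v,v')\otimes\mathbf 1\bigr)\longrightarrow
\QQ_v\PP_{v'}
\]
given by the sideways crossing and the dotted cup becomes a homotopy
equivalence in $\hcat$. See \cite[\S5.4]{GKL}.
\item\label{H3}
There is a $2$-representation $\Phi$ of $\hcat$, compatible with
$1$-composition up to homotopy equivalence. It sends $n$ to $\sym^n\V$ for
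$n\ge0$ and to zero for $n<0$. The functor $\Phi\circ\PP$ is homotopy
equivalent to $a\mapsto\Ind(a\otimes-)$. See
\cite[Theorem 7.38 and Lemma 8.4]{GKL}.
\end{enumerate}

For a word $a$, composing the adjunctions makes
$\QQ_a:=\QQ_{a_n}\cdots\QQ_{a_1}$ right adjoint to $\PP_a$. Passing to right
adjoints turns $\PP$ into a DG functor $\QQ$ on $\sym^\opp$, and
$\QQ_{ab}=\QQ_b\QQ_a$ naturally in $a$ and $b$. In the notation of
\cite{GKL,GL} we have $\PP=\Xi^{\PP}$. By \ref{H1}, the functor $\QQ$ is
$\Xi^{\QQ}$ precomposed with reversal of words. Reversal is conjugation by a
permutation, so $\QQ_*=\Xi^{\QQ}_*$.

The algebra $\HHalg(\hcat)$ consists of the column-finite matrices with
$(m,n)$ entry in $\HH(\Hom_{\hcat}(n,m))$. Its product is induced by
$1$-composition, and $\Phi$ induces an action of it on $F$. We regard a class
in $\HH(\Hom_{\hcat}(0,n))$ as the matrix which is constant along the
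corresponding diagonal and zero elsewhere. Then $\PP_*$ is an algebra
homomorphism $F\to\HHalg(\hcat)$. Since $\HH(\sym^\opp)$ is graded
commutative, $\QQ_*\colon\HH(\sym^\opp)\to\HHalg(\hcat)$ is also an algebra
homomorphism.

\subsection{Mates}

Let $a,b,c,d$ be words. The \emph{mate} of $w\in\sym(ac,bd)$ is the
$2$-morphism
\[
\widehat w\colon\ \PP_c\QQ_d\xrightarrow{\text{unit}}
\QQ_a\PP_a\PP_c\QQ_d\xrightarrow{\ \PP(w)\ }
\QQ_a\PP_b\PP_d\QQ_d\xrightarrow{\text{counit}}\QQ_a\PP_b
\]
of $\hcat'$. The chain map $w\mapsto\widehat w$ is natural in all four words,
because $\QQ$ is defined on morphisms by adjunction. Mates obey the usual two
pasting rules \cite{KS}, read with Koszul signs. For
$w'\colon dc'\to b'd'$, the mate of $acc'\to bdc'\to bb'd'$ is
\begin{equation}\label{eq-paste1}
\PP_c\PP_{c'}\QQ_{d'}\xrightarrow{\ \PP_c\widehat{w'}\ }
\PP_c\QQ_d\PP_{b'}\xrightarrow{\ \widehat w\,\PP_{b'}\ }\QQ_a\PP_b\PP_{b'},
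\end{equation}
since the unit and the counit of $d$ cancel. For $w'\colon a'c'\to cd'$, the
mate of $aa'c'\to acd'\to bdd'$ is
\begin{equation}\label{eq-paste2}
\PP_{c'}\QQ_{d'}\QQ_d\xrightarrow{\ \widehat{w'}\,\QQ_d\ }
\QQ_{a'}\PP_c\QQ_d\xrightarrow{\ \QQ_{a'}\widehat w\ }\QQ_{a'}\QQ_a\PP_b,
\end{equation}
by the definition of the adjunctions for $aa'$ and $dd'$.

\subsection{The categorical commutation relation}

Define a DG functor $W$ from $\sym^\opp\otimes\sym$ to the perfect hull of
$\hcat'$ as $\Delta\otimes\Delta$ followed by the additive extension of
\begin{equation}\label{eq-contract}
a'\otimes a''\otimes b'\otimes b''\longmapsto
\sym(a',b')\otimes\PP_{b''}\QQ_{a''}.
\end{equation}
Thus
\[
W(a,b)=\bigoplus_{I,J}\sym(a_I,b_J)\otimes\PP_{b_{\bar J}}\QQ_{a_{\bar I}}.
\]
For $u\in\sym(a_I,b_J)$ consider the morphism of words
\begin{equation}\label{eq-w}
w(u)\colon\ a\,b_{\bar J}\xrightarrow{\ s_I^{-1}\ }
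a_I\,a_{\bar I}\,b_{\bar J}\xrightarrow{\ u\,\otimes\,\text{swap}\ }
b_J\,b_{\bar J}\,a_{\bar I}\xrightarrow{\ s_J\ }b\,a_{\bar I}.
\end{equation}
It applies $u$ to the letters of $a_I$, and it carries every other letter by
the identity to its copy in the target.

\begin{Definition}
Let $\phi_{a,b}\colon W(a,b)\to\QQ_a\PP_b$ be the morphism whose $(I,J)$
component corresponds to the chain map
$\sym(a_I,b_J)\to\Hom(\PP_{b_{\bar J}}\QQ_{a_{\bar I}},\QQ_a\PP_b)$ sending
$u$ to $\widehat{w(u)}$.
\end{Definition}

\begin{Proposition}\label{prop-commute}
The morphisms $\phi_{a,b}$ are natural in $a$ and $b$, and become homotopy
equivalences in $\hcat$.
\end{Proposition}

\begin{proof}
The assignment $u\mapsto u\otimes\text{swap}$ is natural in the four subwords,
and so is taking mates. A morphism of $a$ or of $b$ acts on these subwords by
conjugation with the shuffles in \eqref{eq-w}, by the definition of $\Delta$.
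So $\phi$ is natural.

Call a morphism an \emph{equivalence} if it becomes a homotopy equivalence in
$\hcat$. Equivalences are stable under composition, finite direct sums,
tensoring with perfect complexes, and $1$-composition with any $1$-morphism.
We induct on the total length of the two words. If one is empty, $\phi$ is
the identity. If both have length $1$, it is the morphism in \ref{H2}.
Otherwise one of them is a product of two non-empty words.

Suppose that the second word is $bb'$. By induction, both arrows in
\[
\bigoplus_{I,J}\sym(a_I,b_J)\otimes\PP_{b_{\bar J}}W(a_{\bar I},b')
\xrightarrow{\ \phi_{a_{\bar I},b'}\ }W(a,b)\,\PP_{b'}
\xrightarrow{\ \phi_{a,b}\ }\QQ_a\PP_b\PP_{b'}
\]
are equivalences. A summand of the source has coefficients
$\sym(a_I,b_J)\otimes\sym(a_{I'},b'_{J'})$, with $I$ and $I'$ disjoint. An
element $u\otimes u'$ of this complex defines a morphism
$u\sqcup u'\colon a_{I\cup I'}\to b_Jb'_{J'}$. By \eqref{eq-split} for
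$\sym^\opp$, this identifies the source with $W(a,bb')$. Pasting $w(u)$ and
$w(u')$ gives $w(u\sqcup u')$, since the result applies $u$ to $a_I$, applies
$u'$ to $a_{I'}$, and carries every other letter to its copy. By
\eqref{eq-paste1}, the displayed composition is therefore $\phi_{a,bb'}$.

Suppose that the first word is $aa'$. Now we use the equivalences
\[
\bigoplus_{I,J}\sym(a_I,b_J)\otimes W(a',b_{\bar J})\,\QQ_{a_{\bar I}}
\xrightarrow{\ \phi_{a',b_{\bar J}}\ }\QQ_{a'}W(a,b)
\xrightarrow{\ \phi_{a,b}\ }\QQ_{a'}\QQ_a\PP_b.
\]
The coefficients of the source are
$\sym(a_I,b_J)\otimes\sym(a'_{I'},b_{J'})$ with $J$ and $J'$ disjoint, and
\eqref{eq-split} identifies the source with $W(aa',b)$. Again $w(u)$ and
$w(u')$ paste to $w(u\sqcup u')$, so the composition is $\phi_{aa',b}$ by
\eqref{eq-paste2}.
\end{proof}

\subsection{The decategorification map}

\begin{Theorem}\label{thm-pi}
There is a unique algebra homomorphism
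$\pi\colon H_{\HH(\V),\chi}\to\HHalg(\hcat)$ with
\begin{equation}\label{eq-pi}
\pi(a_\alpha(i))=\PP_*\psi_i(\alpha),\qquad
\pi(a_\alpha(-i))=\QQ_*\psi_i(\alpha^\circ)\qquad(i>0).
\end{equation}
\end{Theorem}

\begin{proof}
These elements are linear in $\alpha$. They satisfy the first two relations
in \eqref{eq-relations}, because $\PP_*$ and $\QQ_*$ are homomorphisms from
graded commutative algebras.

Put $y=\psi_i(\alpha^\circ)$ and $x=\psi_j(\beta)$. Proposition
\ref{prop-commute} gives $\QQ_*(y)\PP_*(x)=W_*(y\otimes x)$. By Proposition
\ref{prop-psi}(1), this is the image of
$(y\otimes1+1\otimes y)\otimes(x\otimes1+1\otimes x)$ under the functor
\eqref{eq-contract}. Classes of different weights pair to zero, so the two
cross terms vanish. What remains is
\[
\QQ_*(y)\PP_*(x)=(y,x)+(-1)^{|x||y|}\,\PP_*(x)\QQ_*(y).
\]
Finally, $(y,x)=i\delta_{ij}\langle\alpha,\beta\rangle$ by Proposition
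\ref{prop-psi}(2). This is the third relation.
\end{proof}

\section{The three actions on the Hochschild homology of symmetric powers}

All three constructions of Theorem \ref{thm-intro-main} are now defined.

\begin{Theorem}\label{thm-main}
The orbifold decomposition operators, the decategorified operators and the
induction-restriction operators $A_\alpha(\pm i)$ coincide. They satisfy
\eqref{eq-relations} and make $F$ the Fock space of $H_{\HH(\V),\chi}$.
\end{Theorem}

\begin{proof}
For the orbifold decomposition operators, the last assertion follows from
\S\ref{sec-heis} and Proposition \ref{prop-orbifold}.

In all three constructions $A_\alpha(i)$ is multiplication by
$\psi_i(\alpha)$. In (1) this is the definition of $\eta$, in (2) it follows
from \ref{H3}, and in (3) it is the definition of the product on $F$.

Let $D$ be the operator $A_\alpha(-i)$ of (2) or (3). It lowers the weight,
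so $D(1)=0$. By Lemma \ref{lem-unique}, it agrees with the operator of (1)
once we show, for $x=\psi_j(\beta)$ and $z\in F$, that
\begin{equation}\label{eq-leibniz}
D(xz)=i\delta_{ij}\langle\alpha,\beta\rangle\,z
+(-1)^{|\alpha||\beta|}\,x\,D(z).
\end{equation}

\underline{Decategorified operators}: equation \eqref{eq-leibniz} is the
third relation in \eqref{eq-relations}, which holds by Theorem \ref{thm-pi}.

\underline{Induction-restriction operators}: here
$D=(\lambda\otimes\id)\Delta_*$, where
$\lambda=i\langle\alpha,\kappa_i(-)\rangle$ has degree $|\alpha|$. Since
$\Delta_*$ is multiplicative and $x$ is primitive,
\[
D(xz)=(\lambda\otimes\id)\bigl((x\otimes1)\Delta_*z\bigr)
+(\lambda\otimes\id)\bigl((1\otimes x)\Delta_*z\bigr).
\]
The second term is $(-1)^{|\alpha||\beta|}xD(z)$. Since $\kappa_i$ kills
products of classes of positive weight, we have
$\lambda(xz')=\lambda(x)\varepsilon(z')$ for all $z'\in F$. So the first term
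is $\lambda(x)z=i\delta_{ij}\langle\alpha,\beta\rangle z$.
\end{proof}

\begin{Corollary}\label{cor-injective}
The homomorphism $\pi$ is injective.
\end{Corollary}

\begin{proof}
The action on the Fock space factors through $\pi$, so it suffices to recall
why that action is faithful. Choose homogeneous bases of $\HH(\V)$ which are
dual for the Euler pairing. They identify the generators, up to non-zero
scalars, with graded commuting variables $z_l$ and their partial derivatives.
By the relations, any element of the Heisenberg algebra is a finite sum
$\sum_\mu p_\mu(z)\partial^\mu$, indexed by non-zero monomials $z^\mu$. If
the element is non-zero, choose $z^\mu$ with the fewest factors such that
$p_\mu\ne0$. The element sends $z^\mu$ to a non-zero multiple of $p_\mu$.
\end{proof}

\end{document}
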